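\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of a characterization of $W^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Kashyap showed that a dual Banach module over a von Neumann
algebra $M$ is a $W^*$-module exactly when its identity map factors,
asymptotically in the weak* topology, through the column modules $C_n(M)$.
We give a short proof of this theorem, including the formula for the inner
product and the operator space version. The inner product is obtained inside
$M$, by showing that a certain bounded net of positive elements lies below
each of its cluster points. No tensor products, multipliers or ultraproducts
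are needed.
\end{abstract}

\maketitle

\section{Introduction and Notation}

A Hilbert $C^*$-module $Y$ over a von Neumann algebra $M$ is called a
{\em $W^*$-module} if it is {\em selfdual}: every bounded module map $Y \to M$
has the form $\langle z, \cdot \rangle$ for some $z \in Y$. The theory goes
back to Paschke and Rieffel \cite{Pas,Rief}, and is surveyed in
\cite[Section 8.5]{BLM}. Blecher and Kashyap \cite[Theorem 2.5]{BK} found a
description of these modules in which no inner product appears. They are the
dual Banach modules admitting weak* continuous contractive module maps
$\phi_\alpha : Y \to C_{n(\alpha)}(M)$ and
$\psi_\alpha : C_{n(\alpha)}(M) \to Y$ such that $\psi_\alpha \phi_\alpha$
tends to the identity in the point-weak* topology. This is the weak*
counterpart of a theorem of Blecher on $C^*$-modules \cite{DB}, and it is the
starting point of the theory of $w^*$-rigged modules.

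The substance of the theorem is that $\phi_\alpha(y)^* \phi_\alpha(z)$
converges to an inner product which gives back the norm. The proof in
\cite{BK} turns $Y$ into a dual operator module, forms the normal module
Haagerup tensor product $Y \otimes^{\sigma h}_M H^c$, and shows that this is a
Hilbert space, using operator space multipliers and an ultraproduct argument.
It then represents $Y$ by Hilbert space operators and approximates their
adjoints. Blecher and Kraus \cite[Section 2]{BKraus} removed the last stage,
and theirs is the simplest earlier proof that we know. It still depends on the
tensor product, and on the result from \cite{BK} that this is a Hilbert space.

We dispense with the Hilbert space altogether. The composition
$\phi_\beta \psi_\alpha$ acts between two column modules, where inner products
are already available, and by an inequality of Paschke it decreases them.
Expanding one square then shows that the net
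$\phi_\alpha(y)^* \phi_\alpha(y)$ lies below each of its weak* cluster points,
and so converges. The Cauchy--Schwarz inequality shows that the limiting inner
product is separately weak* continuous. These two arguments, Steps 1 and 3
below, are the contribution of this note. The first may be viewed as an
$M$-valued form of the semicontinuity argument used for scalars in
\cite[Lemma 2.1]{BK}. The other ingredients are known; we credit them as they
occur, and include their short proofs. Section 2 contains the theorem and its
proof, and Section 3 records two further uses of the argument.

Throughout, $M$ is a $W^*$-algebra, modules are right modules, module maps are
linear, and preduals are isometric. Inner products are linear in the second
variable, and $|x|^2$ means $\langle x, x \rangle$. The module $C_n(M)$ of
columns of length $n$ has inner product $c^* d$, basis $e_1, \dots, e_n$, and
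the entrywise weak* topology. If $E$ is a $C^*$-module and
$\mathbf{x} = [x_{ij}] \in M_r(E)$, we put
$$G(\mathbf{x}) = \Big[ \sum_k \langle x_{ki}, x_{kj} \rangle \Big] \in M_r(M),
\qquad \Vert \mathbf{x} \Vert_{\rm can} = \Vert G(\mathbf{x}) \Vert^{1/2} .$$
These are the {\em canonical matrix norms}; on $C_n(M)$ they are the usual
ones. Maps are applied to matrices entrywise. If $Y$ is a dual operator space,
then the closed balls of $M_r(Y)$ are closed under entrywise weak* limits.

One background fact is needed to say what `weak*' means on a module which is
given as a $W^*$-module:
\begin{itemize}
\item[(P)] A $W^*$-module has a unique predual, and its inner product is
separately weak* continuous.
\end{itemize}
See \cite{Pas}, \cite[Theorem 2.6]{EOR} or \cite[Section 8.5]{BLM}; a step in
the proof in \cite{EOR} is filled in by \cite{Daws}. In Section 2 we use (P)
only in the easy direction, to see that a $W^*$-module admits maps
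$\phi_\alpha, \psi_\alpha$ as above.

\section{$W^*$-modules}

We start with two standard facts about $C^*$-modules. The first is due to
Paschke \cite[Section 2]{Pas}.

\begin{lemma} \label{pas}
Let $T : E \to F$ be a contractive module map between $C^*$-modules over $M$.
Then $|Tx|^2 \leq |x|^2$ for all $x \in E$, and $T$ is completely contractive
for the canonical matrix norms.
\end{lemma}

\begin{proof}
Let $\epsilon > 0$ and $h = (|x|^2 + \epsilon)^{1/2}$. Then
$\Vert x h^{-1} \Vert \leq 1$, so that
$h^{-1} |Tx|^2 h^{-1} = |T(x h^{-1})|^2 \leq 1$. Hence
$|Tx|^2 \leq |x|^2 + \epsilon$, and the first claim follows. For
$\mathbf{x} \in M_r(E)$ and $c \in C_r(M)$ we have
$c^* G(\mathbf{x}) c = \sum_k | \sum_j x_{kj} c_j |^2$. Thus
$c^* G(T\mathbf{x}) c \leq c^* G(\mathbf{x}) c$ for all $c$, that is,
$G(T\mathbf{x}) \leq G(\mathbf{x})$.
\end{proof}

Applied to the identity map, the lemma gives the known fact that the norm of a
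$C^*$-module determines its inner product \cite{Lance,DB}. The second lemma is
the usual approximate identity for the `compact' operators on a $C^*$-module
(cf.\ \cite{DB} and \cite[Section 8.1]{BLM}).

\begin{lemma} \label{ai}
For any $C^*$-module $E$ over $M$ there is a net of adjointable contractions
$u_\lambda : C_{n(\lambda)}(M) \to E$ with $u_\lambda u_\lambda^* x \to x$ in
norm for all $x \in E$.
\end{lemma}

\begin{proof}
Given $x_1, \dots, x_n \in E$ and $\epsilon > 0$, define $v : C_n(M) \to E$ by
$vc = \sum_k x_k c_k$. Its adjoint is $x \mapsto (\langle x_k, x \rangle)_k$.
Put $g = v^* v \in M_n(M)$ and $u = v (g + \epsilon)^{-1/2}$. Then
$u^* u = g (g + \epsilon)^{-1} \leq 1$, and
$$\Vert v - u u^* v \Vert^2 = \Vert \epsilon v (g + \epsilon)^{-1} \Vert^2
= \Vert \epsilon^2 g (g + \epsilon)^{-2} \Vert \leq \epsilon .$$
Since $x_k = v e_k$, we get $\Vert x_k - u u^* x_k \Vert^2 \leq \epsilon$ for
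each $k$. Index the net by the pairs $(\{x_1, \dots, x_n\}, \epsilon)$.
\end{proof}

\begin{definition} \label{fac}
Let $Y$ be a dual Banach space and an $M$-module. A {\em weak* factorization}
of $Y$ is a net of pairs of weak* continuous contractive module maps
$$\phi_\alpha : Y \to C_{n(\alpha)}(M), \qquad
\psi_\alpha : C_{n(\alpha)}(M) \to Y,$$
with $\psi_\alpha \phi_\alpha y \to y$ weak* for every $y \in Y$. Following
\cite{BK}, we call $Y$ {\em $w^*$-rigged} if it is a dual operator space and
has a weak* factorization by completely contractive maps.
\end{definition}

\begin{theorem}[Blecher--Kashyap] \label{main}
Let $M$ be a $W^*$-algebra.
\begin{itemize}
\item[(i)] A dual Banach space $Y$ which is an $M$-module is a $W^*$-module,
with its given norm, if and only if it has a weak* factorization.
\item[(ii)] For any weak* factorization of $Y$ and any $y, z \in Y$, the net
$\phi_\alpha(y)^* \phi_\alpha(z)$ converges weak* in $M$ to the $W^*$-module
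inner product $\langle y, z \rangle$.
\item[(iii)] An operator $M$-module is $w^*$-rigged if and only if it is a
$W^*$-module and its matrix norms are the canonical ones.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $(\phi_\alpha, \psi_\alpha)$ is a weak* factorization of $Y$. We
prove (ii), and the `if' part of (i), in four steps.

\smallskip

{\em Step 1: the limit exists.} Fix $y \in Y$, and let $a$ be a weak* cluster
point of the bounded net $a_\alpha = |\phi_\alpha y|^2$. Fix an index $\beta$,
and put
$$d = \phi_\beta y, \qquad d_\alpha = \phi_\beta \psi_\alpha \phi_\alpha y .$$
Then $d_\alpha \to d$ weak*, since $\phi_\beta$ is weak* continuous. Lemma
\ref{pas}, applied to
$\phi_\beta \psi_\alpha : C_{n(\alpha)}(M) \to C_{n(\beta)}(M)$, gives
$|d_\alpha|^2 \leq a_\alpha$. Therefore
$$0 \; \leq \; |d_\alpha - d|^2 \; \leq \;
a_\alpha - d^* d_\alpha - d_\alpha^* d + d^* d .$$
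Along a subnet for which $a_\alpha \to a$, the right side tends weak* to
$a - d^* d = a - a_\beta$. As the positive cone is weak* closed,
$a_\beta \leq a$ for every $\beta$. It follows that $a' \leq a$ for any other
cluster point $a'$, and by symmetry $a' = a$. By compactness,
$a_\alpha \to a$.

By polarization, the weak* limit
$\langle y, z \rangle = \lim_\alpha \phi_\alpha(y)^* \phi_\alpha(z)$ exists
for all $y, z \in Y$. It is sesquilinear, hermitian, positive and $M$-linear
in $z$, because each term is. We have also shown that
\begin{equation} \label{dom}
|\phi_\alpha y|^2 \leq \langle y, y \rangle
\qquad \text{for all } \alpha \text{ and } y .
\end{equation}

{\em Step 2: the norm.} Closed balls in $Y$ and in $M$ are weak* closed. With
(\ref{dom}) this gives
$$\Vert y \Vert \leq \sup_\alpha \Vert \psi_\alpha \phi_\alpha y \Vert
\leq \sup_\alpha \Vert \phi_\alpha y \Vert
\leq \Vert \langle y, y \rangle \Vert^{1/2} \leq \Vert y \Vert .$$
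So $Y$ is a $C^*$-module with its given norm.

\smallskip

{\em Step 3: weak* continuity.} Let $\omega$ be a normal state of $M$. By
(\ref{dom}), the sesquilinear form
$$q_\alpha(z, y) =
\omega \big( \langle z, y \rangle - \phi_\alpha(z)^* \phi_\alpha(y) \big)$$
is positive, and $q_\alpha(y, y) \leq \Vert y \Vert^2$. By Cauchy--Schwarz,
$|q_\alpha(z, y)| \leq q_\alpha(z, z)^{1/2} \Vert y \Vert$, and
$q_\alpha(z, z) \to 0$ by Step 1. Thus $\omega(\langle z, \cdot \rangle)$ is
the norm limit of the weak* continuous functionals
$\omega(\phi_\alpha(z)^* \phi_\alpha(\cdot))$, and so is weak* continuous.
Since the normal states span $M_*$, each map $\langle z, \cdot \rangle$ is
weak* continuous. Taking adjoints, so is each $\langle \cdot, z \rangle$.

\smallskip

{\em Step 4: selfduality} (cf.\ \cite[Lemma 8.5.4]{BLM}). Let $f : Y \to M$ be
a contractive module map, and take $(u_\lambda)$ from Lemma \ref{ai} with
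$E = Y$. The contractive module map $f u_\lambda$ on $C_{n(\lambda)}(M)$ has
the form $c \mapsto c_\lambda^* c$, for a column $c_\lambda$ of norm at most
$1$. Hence
$$\langle u_\lambda c_\lambda, y \rangle = c_\lambda^* (u_\lambda^* y)
= f(u_\lambda u_\lambda^* y) \to f(y), \qquad y \in Y .$$
By Step 3, any weak* cluster point $z$ of the bounded net
$(u_\lambda c_\lambda)$ satisfies $f = \langle z, \cdot \rangle$. So $Y$ is a
$W^*$-module.

\smallskip

{\em The `only if' part of} (i). Let $Y$ be a $W^*$-module. The pairs
$(u_\lambda^*, u_\lambda)$ from Lemma \ref{ai} will form a weak*
factorization, provided that $u = u_\lambda$ and $u^*$ are weak* continuous.
The coordinates of $u^*$ are the maps $\langle u e_k, \cdot \rangle$, which
are weak* continuous by (P). If a bounded net $(c_t)$ converges weak* to $c$,
then by (P) any weak* cluster point $w$ of $(u c_t)$ satisfies
$\langle z, w \rangle = (u^* z)^* c = \langle z, uc \rangle$ for all $z$. So
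$w = uc$, whence $u c_t \to uc$. By the Krein--Smulian theorem, $u$ is weak*
continuous.

\smallskip

{\em Proof of} (iii). For any weak* factorization of $Y$ and any
$\mathbf{y} \in M_r(Y)$, we have
$\Vert \phi_\alpha \mathbf{y} \Vert \leq \Vert \mathbf{y} \Vert_{\rm can}$ by
Lemma \ref{pas}, and $G(\phi_\alpha \mathbf{y}) \to G(\mathbf{y})$ weak* by
(ii). Hence
\begin{equation} \label{mat}
\Vert \mathbf{y} \Vert_{\rm can} = \sup_\alpha \Vert \phi_\alpha \mathbf{y} \Vert .
\end{equation}
If $Y$ is $w^*$-rigged, then it is a $W^*$-module by (i). As in
\cite[(2.1)]{BK}, its given matrix norms satisfy
$$\Vert \mathbf{y} \Vert \leq
\sup_\alpha \Vert \psi_\alpha \phi_\alpha \mathbf{y} \Vert \leq
\sup_\alpha \Vert \phi_\alpha \mathbf{y} \Vert \leq \Vert \mathbf{y} \Vert ,$$
so they are canonical by (\ref{mat}). Conversely, let $Y$ be a $W^*$-module
with its canonical matrix norms. It has a weak* factorization by (i), and the
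maps are completely contractive by Lemma \ref{pas}. By (\ref{mat}),
$y \mapsto (\phi_\alpha y)_\alpha$ is a weak* continuous complete isometry
into $\oplus^\infty_\alpha \, C_{n(\alpha)}(M)$. By the Krein--Smulian theorem
it is a weak* homeomorphism onto a weak* closed subspace. Thus $Y$ is a dual
operator space, and is $w^*$-rigged.
\end{proof}

\section{Two variants}

The argument also proves \cite[Theorem 2.7]{BK}, in which the column modules
are replaced by arbitrary $W^*$-modules. No reindexing of nets is required,
and the maps $\psi_\alpha$ need not be assumed weak* continuous.

\begin{corollary}
Let $Y$ be a dual Banach space and an $M$-module, and let $(E_\alpha)$ be a
net of $W^*$-modules over $M$. Let $\phi_\alpha : Y \to E_\alpha$ and
$\psi_\alpha : E_\alpha \to Y$ be contractive module maps, with each
$\phi_\alpha$ weak* continuous, and $\psi_\alpha \phi_\alpha y \to y$ weak*
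for all $y \in Y$. Then $Y$ is a $W^*$-module, and $\langle y, z \rangle$ is
the weak* limit of $\langle \phi_\alpha y, \phi_\alpha z \rangle$. If $Y$ is a
dual operator space and the maps are completely contractive, then the matrix
norms of $Y$ are canonical.
\end{corollary}

\begin{proof}
Steps 1--4, and the first half of the proof of (iii), never use weak*
continuity of $\psi_\alpha$. Of the spaces $C_{n(\alpha)}(M)$ they use only
that these are $C^*$-modules with separately weak* continuous inner products.
By (P), the same is true of the $E_\alpha$.
\end{proof}

{\bf Remark.} Step 1 has a norm version, which applies in the setting of
\cite{DB}. Replace $M$ by any $C^*$-algebra, drop the preduals, and suppose
that $\delta_\alpha = \Vert \psi_\alpha \phi_\alpha y - y \Vert \to 0$ for
each $y$. Lemma \ref{pas} remains valid, with $h$ taken in the unitization.
In the notation of Step 1, $\Vert d_\alpha - d \Vert \leq \delta_\alpha$ for
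every $\beta$, and so
$$a_\beta \leq |d_\alpha|^2 + 2 \Vert y \Vert \delta_\alpha
\leq a_\alpha + 2 \Vert y \Vert \delta_\alpha .$$
Exchanging $\alpha$ and $\beta$, we obtain
$\Vert a_\alpha - a_\beta \Vert \leq
2 \Vert y \Vert \max(\delta_\alpha, \delta_\beta)$. Hence
$\phi_\alpha(y)^* \phi_\alpha(z)$ converges in norm, by polarization. Since
$\Vert \phi_\alpha y \Vert \to \Vert y \Vert$, the limit makes the Banach
module $Y$ a $C^*$-module with its given norm.

\begin{thebibliography}{99}

\bibitem{DB} D. P. Blecher, {\em A new approach to Hilbert $C^*$-modules},
Math. Ann. {\bf 307} (1997), 253--290.

\bibitem{BK} D. P. Blecher and U. Kashyap, {\em A characterization and a
generalization of $W^*$-modules}, Trans. Amer. Math. Soc. {\bf 363} (2011),
345--363; arXiv:0712.1236.

\bibitem{BKraus} D. P. Blecher and J. E. Kraus, {\em On a generalization of
$W^*$-modules}, Banach Center Publ. {\bf 91} (2010), 77--86; arXiv:0910.5404.

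\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their
modules---an operator space approach}, Oxford Univ. Press, Oxford, 2004.

\bibitem{Daws} M. Daws, {\em $W^*$-categories are von Neumann}, preprint
(2026), arXiv:2609.30015.

\bibitem{EOR} E. G. Effros, N. Ozawa and Z.-J. Ruan, {\em On injectivity and
nuclearity for operator spaces}, Duke Math. J. {\bf 110} (2001), 489--521.

\bibitem{Lance} E. C. Lance, {\em Unitary operators on Hilbert
$C^*$-modules}, Bull. London Math. Soc. {\bf 26} (1994), 363--366.

\bibitem{Pas} W. L. Paschke, {\em Inner product modules over
$B^*$-algebras}, Trans. Amer. Math. Soc. {\bf 182} (1973), 443--468.

\bibitem{Rief} M. A. Rieffel, {\em Morita equivalence for $C^*$-algebras and
$W^*$-algebras}, J. Pure Appl. Algebra {\bf 5} (1974), 51--96.

\end{thebibliography}

\end{document}
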